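\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

\title[H\'enon maps and Teichm\"uller stacks]{H\'enon maps and the holonomy of Teichm\"uller stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

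\begin{document}
\begin{abstract}
We show that every complex H\'enon map occurs as holonomy in the Teichm\"uller stack of a closed simply connected $6$-manifold. In higher dimensions we realize regular polynomial automorphisms of $\C^k$, free groups generated by such maps in general position, and all finitely generated groups of automorphisms of rationally connected manifolds. The main step is to embed the suspension of these systems as a Zariski open subset of a compact complex manifold.
\end{abstract}

\maketitle

\section{Introduction.}

Let $M$ be a closed oriented $C^\infty$ manifold and $\Diff^0(M)$ its group of diffeomorphisms isotopic to the identity. Given two complex structures $X$ and $X'$ on $M$, we write $\Isom^1(X,X')$ for the set of biholomorphisms from $X$ to $X'$ that belong to $\Diff^0(M)$. These sets are the arrows of the Teichm\"uller stack $\mathcal T(M)$ of \cite{MeStacks}. The isotropy group
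\begin{equation}
\Aut^1(X):=\Isom^1(X,X)
\end{equation}
lies between the complex Lie group $\Aut(X)$ and its identity component $\Aut^0(X)$.

Now let $f$ be a H\'enon map, that is, a finite composition of maps
\[
(x,y)\longmapsto (Q(x)+cy,\,x),\qquad c\in\C^*,\quad Q\in\C[x],\quad \deg Q\geq 2,
\]
and let $p$ be one of its fixed points. We construct a closed simply connected $6$-manifold $M$ and a holomorphic family $(\X_u)_{u\in\C^2\setminus\{p\}}$ of complex structures on $M$, with injective Kodaira--Spencer maps, such that
\begin{equation}
\label{property}
\Isom^1(\X_u,\X_v)\simeq\{n\in\Z\mid f^n(u)=v\}.
\end{equation}
So classifying these threefolds up to isotopy is the same problem as classifying the orbits of $f$. None of them has a non-zero holomorphic vector field, and $\Aut^1(\X_u)$ is infinite exactly when $u$ is periodic.

This is a special case of Theorem \ref{main}, which deals with a class of group actions that we call regular. The class contains all actions of finitely generated free groups on compact complex manifolds, and a dense set of their actions on $\C^2$ by polynomial automorphisms.

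The idea is the following. The suspension
\begin{equation}
\label{suspension}
(\C^2\times\C^*)\,/\,(u,x)\sim(f(u),qx),\qquad 0<|q|<1,
\end{equation}
carries an action of $\C^*$ whose orbits correspond to those of $f$. If it were compact and simply connected, its blow-ups at a moving point would be natural candidates for the $\X_u$. It is neither, and one cannot compactify it fibre by fibre, because $f$ is not birationally conjugate to an automorphism of a projective surface. However, the attracting points of $f$ and $f^{-1}$ at infinity can be combined with those of $x\mapsto q^{\pm1}x$ into a single ping-pong system on $\PP^2\times\PP^1$. The associated Schottky quotient is compact and contains \eqref{suspension} as a Zariski open set. A surgery along the elliptic curve lying over $p$ then kills the fundamental group, and a few more blow-ups remove all unwanted automorphisms.

\section{Motivations}

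A neighbourhood of $X$ in $\mathcal T(M)$ is obtained from the Kuranishi space of $X$ by two kinds of identifications. Some come from $\Aut^0(X)$. The others are the \emph{holonomy} of the action of $\Diff^0(M)$, studied in \cite{MeStacks}. The holonomy fixing $X$ is measured by $\Aut^1(X)/\Aut^0(X)$, a group which is finite when $X$ is K\"ahler \cite{Lieb}.

Meersseman posed in \cite{MeNote} the problem of finding non-trivial holonomy. He gave threefolds for which this group is cyclic of arbitrarily large order, and asked whether it can be infinite; see also \cite{MeKT}. Catanese and Liu \cite{CL} found projective surfaces for which it is arbitrarily large. In \cite{MeGeo}, infinite holonomy is obtained for a variant of $\mathcal T(M)$, in which isotopy to the identity is replaced by triviality on integral cohomology. Behind these questions is a more general one.

\medskip
\noindent{\bf Realization Problem.} {\sl Which holomorphic dynamical systems occur as the holonomy of a Teichm\"uller stack?}
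\medskip

Formula \eqref{property} shows that the answer includes non-linear systems of positive entropy, already for simply connected threefolds. Julia sets, basins of attraction and Siegel domains of H\'enon maps all appear inside Teichm\"uller spaces. In particular the question of \cite{MeNote} on infinite groups has a positive answer.

We build on several earlier constructions. Higher-dimensional Schottky quotients go back to Nori \cite{Nori}; see also \cite{La,SV}. Gluing through a modification is Kato's idea \cite{Kato}. Dloussky and Oeljeklaus \cite{DO} used it to compactify the quotient of the escaping set of a H\'enon map, and Renaud \cite{Re} treated some automorphisms of $\C^k$. Spaces of orbits are used in \cite{HPV} to compactify H\'enon maps. Twisted suspensions of automorphisms of \emph{compact} surfaces appear in the work of Engel \cite{En} and Viaclovsky \cite{Via} on the six-sphere. Our surgery is the Hopf transformation, introduced by Tsuji \cite{Ts} and extended by Viaclovsky \cite[Theorem 4.2]{Via} to all elliptic curves with flat normal bundle in threefolds. We need it equivariantly and in all dimensions, so we include a proof. The new ingredients are the compactification of Section \ref{compact} and the computation of Section \ref{auto}.

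\section{The manifolds $\Y$.}
\label{compact}

Throughout, $\Gamma$ is the free group on $g_1,\dots,g_r$, and $\A=\{g_1^{\pm1},\dots,g_r^{\pm1}\}$. A Zariski open set is the complement of a nowhere dense closed analytic subset.

\begin{definition}
\label{regular}
Let $U$ be a Zariski open set in a compact connected complex manifold $S$. An action of $\Gamma$ on $U$ by biholomorphisms is \emph{regular} if each $a\in\A$ extends to a bimeromorphic map of $S$, and if there are open sets $V_a\subset S$, possibly empty, with pairwise disjoint closures, such that
\begin{enumerate}[(R1)]
\item $a$ is holomorphic at every point of $S\setminus V_{a^{-1}}$;
\item $a(\overline V_b)\subset V_a$ whenever $b\neq a^{-1}$;
\item there is no point $u\in U$ and infinite reduced word $a_1a_2\cdots$ such that $(a_1\cdots a_{n-1})^{-1}u\in\overline V_{a_n}$ for all $n\geq1$.
\end{enumerate}
\end{definition}

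Every action on a compact manifold is regular: take $U=S$ and $V_a=\emptyset$. For a polynomial automorphism $a$ of $\C^k$, let $I(a)\subset\PP^k$ be its indeterminacy set.

\begin{lemma}
\label{poly}
Let $g_1,\dots,g_r$ be non-affine polynomial automorphisms of $\C^k$ such that the $2r$ sets $I(a)$ are pairwise disjoint. Then the action is regular, with $S=\PP^k$ and $V_a$ a neighbourhood of $I(a^{-1})$.
\end{lemma}

For $r=1$, the hypothesis says that $g_1$ is regular in the sense of Sibony \cite{Sib}. This holds for H\'enon maps.

\begin{proof}
Put $\delta[z:t]=|t|/\|(z,t)\|$, which vanishes exactly at infinity. The composition of the top-degree parts of $a^{-1}$ and $a$ is zero, so $a$ maps $\{\delta=0\}\setminus I(a)$ into $I(a^{-1})$. Since $\deg a\geq2$, we have $\delta\circ a=O(\delta^2)$ on compact sets disjoint from $I(a)$. Choose neighbourhoods $N_a$ of $I(a^{-1})$ with disjoint closures and set $V_a=N_a\cap\{\delta<\eta\}$. For small $\eta$ and $b\neq a^{-1}$, the map $a$ sends $\overline V_b$ into $N_a$, and $\delta\circ a\leq\delta/2$ on $\overline V_b$. This gives (R1) and (R2). A point $u$ as in (R3) would satisfy $\delta(u)\leq2^{-n}\eta$ for all $n$, so it would lie at infinity.
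\end{proof}

From now on we are in one of the following two cases.
\begin{enumerate}[(A)]
\item $r=1$, $U=\C^k$ with $k\geq2$, and $g_1=f$ is a regular polynomial automorphism with a fixed point $p_1=p$.
\item $r\geq2$, $U$ is simply connected, the action is regular, and each $g_i$ has a fixed point $p_i\in U$.
\end{enumerate}
Let $\Lambda_i\subset\C^*$ be the group generated by the eigenvalues of $dg_i$ at $p_i$.

We need an auxiliary projective space $P$, with an action $\rho$ of $\Gamma$ and a commuting action of a connected group $G$. We also need an open set $P^\circ\subset P$ invariant under both, a point $o\in P^\circ$, and a central subgroup $T\simeq\C^*$ of $G$.

In case (A), take $P=\PP^1$, $P^\circ=\C^*$, $o=1$ and $\rho(f)x=qx$ with $0<|q|<1$. The group $G=T=\C^*$ acts by multiplication. We assume that $q^n\notin\Lambda_1$ for $n\neq0$.

In case (B), let $\Mat$ be the space of complex $2\times2$ matrices and take
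\[
P=\PP(\Mat\oplus\Mat),\qquad P^\circ=\{\det x_1\neq0\}\cup\{\det x_2\neq0\},\qquad o=[I:0].
\]
The group $G=\GL_2(\C)$ acts by $g[x_1:x_2]=[gx_1:x_2]$, and $T$ is its centre. Choose pairwise non-proportional row vectors $e_a\in\C^2$ for $a\in\A$. Let $\Mat_a$ be the space of matrices whose rows are multiples of $e_a$. Define $\rho_1,\rho_2:\Gamma\to\GL_2(\C)$ by
\[
e_{g_i}\,\rho_j(g_i)^{-1}=\alpha_{ij}\,e_{g_i},\qquad
e_{g_i^{-1}}\,\rho_j(g_i)^{-1}=\beta_{ij}\,e_{g_i^{-1}},
\]
where $|\alpha_{ij}|=R$ and $|\beta_{ij}|=1/R$ with $R$ large, and put
\[
\rho(\gamma)(x_1,x_2)=\bigl(x_1\rho_1(\gamma)^{-1},\,x_2\rho_2(\gamma)^{-1}\bigr).
\]
Choosing the arguments outside a set of measure zero, we assume that
\begin{equation}
\label{generic}
\text{no non-trivial Laurent monomial in }\alpha_{i1},\beta_{i1},\alpha_{i2},\beta_{i2}\text{ lies in }\Lambda_i.
\end{equation}

\begin{lemma}
\label{schottky}
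There are open sets $D_a\subset P$ with pairwise disjoint closures such that $\rho(a)(P\setminus D_{a^{-1}})\subset D_a$. There is no point $x\in P^\circ$ and infinite reduced word with $\rho(a_1\cdots a_{n-1})^{-1}x\in\overline D_{a_n}$ for all $n$. In case {\rm(B)}, $\rho_1$ and $\rho_2$ are faithful.
\end{lemma}

\begin{proof}
In case (A), take suitable discs $D_f\ni 0$ and $D_{f^{-1}}\ni\infty$. In case (B), the subspaces $\PP(\Mat_a\oplus\Mat_a)$ are pairwise disjoint; let the $D_a$ be neighbourhoods of them with disjoint closures. If $R$ is large and $[x]\notin D_{a^{-1}}$, then $[\rho(a)x]\in D_a$ and $\|\rho(a)x\|\geq2\|x\|$. Hence a non-empty reduced word ending with $a$ increases the norm of all non-zero vectors of $\Mat_a\oplus\Mat_a$, which proves faithfulness. Along an infinite word as in the statement, the vectors $\rho(a_1\cdots a_{n-1})^{-1}x$ tend to $0$. Since $\rho$ preserves $|\det x_1|$ and $|\det x_2|$, both must vanish.
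\end{proof}

Consider the bimeromorphic maps $F_a=(a,\rho(a))$ of $W=S\times P$. By compactness there are open sets $V'_b\supset\overline V_b$ with disjoint closures such that $a(\overline{V'_b})\subset V_a$ for $b\neq a^{-1}$. Put
\begin{equation}
\label{Wa}
W_a=(V_a\times P)\ \cup\ \Bigl(\bigl(S\setminus\textstyle\bigcup_{b\neq a}\overline{V'_b}\bigr)\times D_a\Bigr).
\end{equation}
Thus the coordinate in $P$ matters only when the coordinate in $S$ is away from the $V_b$.

\begin{lemma}
\label{pingpong}
The open sets $W_a$ have pairwise disjoint closures. The map $F_a$ is holomorphic at every point of $W\setminus W_{a^{-1}}$ and sends this set into $W_a$.
\end{lemma}

\begin{proof}
We have $\overline W_a\subset(\overline V_a\times P)\cup((S\setminus\bigcup_{b\neq a}V'_b)\times\overline D_a)$, and these sets are pairwise disjoint. Let $(s,x)\notin W_{a^{-1}}$. Then $s\notin V_{a^{-1}}$, so $F_a$ is holomorphic at $(s,x)$. If $s\in\overline{V'_b}$ for some $b\neq a^{-1}$, then $a(s)\in V_a$ and we are done. Otherwise $x\notin D_{a^{-1}}$, so $\rho(a)x\in D_a$. Moreover $a(s)\notin\overline{V'_b}$ for $b\neq a$, since otherwise $s=a^{-1}(a(s))$ would lie in $V_{a^{-1}}$.
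\end{proof}

Let $\mathrm{Gr}(F_a)\subset W\times W$ be the graph of $F_a$, an irreducible compact analytic set. Define the space of orbits
\[
\mathcal O=\{w=(w_\gamma)\in W^\Gamma\mid (w_\gamma,w_{a\gamma})\in\mathrm{Gr}(F_a)\text{ for all }\gamma\in\Gamma,\ a\in\A\}.
\]
It is compact and Hausdorff. The group $\Gamma$ acts by $(\gamma'w)_\gamma=w_{\gamma\gamma'}$, the group $G$ acts on each coordinate, and these actions commute. An orbit with $w_e\in U\times P$ is determined by $w_e$, so we regard $U\times P$ as an open subset of $\mathcal O$.

The pairs $\{\gamma,a\gamma\}$ are the edges of a tree with vertex set $\Gamma$. Call such an edge \emph{central} for $w$ if
\begin{equation}
\label{central}
w_\gamma\notin\overline W_b\ \text{ for all }b\neq a^{-1},\qquad w_{a\gamma}\notin\overline W_b\ \text{ for all }b\neq a.
\end{equation}
Let $\Omega\subset\mathcal O$ be the open $\Gamma$-invariant set of orbits having a central edge.

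\begin{lemma}
\label{omega}
The set $\Omega$ is a reduced complex space on which $G$ acts holomorphically. The action of $\Gamma$ on it is free, properly discontinuous and cocompact. It contains $U\times P^\circ$ as a Zariski open set.
\end{lemma}

\begin{proof}
Let $O_a$ be the set of orbits for which $\{e,a\}$ is central. The translates of the $O_a$ cover $\Omega$. Let $w\in O_a$ and move away from the edge $\{e,a\}$ in the tree. By Lemma \ref{pingpong} and induction, each step $\gamma\to c\gamma$ satisfies
\begin{equation}
\label{propagate}
w_\gamma\notin W_{c^{-1}},\qquad w_{c\gamma}=F_c(w_\gamma)\in W_c.
\end{equation}
So $w\mapsto(w_e,w_a)$ is a homeomorphism from $O_a$ onto the open subset of $\mathrm{Gr}(F_a)$ defined by \eqref{central}, and every coordinate $w_\gamma$ is holomorphic in this chart. These charts and their translates make $\Omega$ a reduced complex space.

By \eqref{propagate}, an edge disjoint from a central edge is not central: its nearer endpoint violates \eqref{central}. Hence $\gamma O_a\cap O_b$ is non-empty for only finitely many $\gamma$. The action is therefore properly discontinuous, and it is free because $\Gamma$ has no torsion.

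Let $K_a\supset O_a$ be the compact subset of $\mathcal O$ obtained by replacing $\overline W_b$ with $W_b$ in the definition of $O_a$. We claim that $K_a\subset\Omega$. If $w\in K_a\setminus O_a$, then one of $w_e,w_a$, say $w_\gamma$, lies in some $\overline W_b\setminus W_b$. Then $w_{b^{-1}\gamma}\in W_{b^{-1}}$ by Lemma \ref{pingpong}, and the edge $\{\gamma,b^{-1}\gamma\}$ is central. So $K=\bigcup_aK_a$ is compact and $\Gamma K=\Omega$. For $g\in G$ close to the identity we have $gK\subset\Omega$, hence $g\Omega\subset\Omega$. As $G$ is connected, it preserves $\Omega$. It acts holomorphically because it does so on each coordinate.

Suppose now that $w\notin\Omega$. Every $w_\gamma$ lies in some $\overline W_a$, for otherwise all edges at $\gamma$ would be central. If $w_\gamma\in\overline W_a$ and $w_{a^{-1}\gamma}\in\overline W_b$, then $b\neq a^{-1}$, for otherwise $\{\gamma,a^{-1}\gamma\}$ would be central. We thus obtain an infinite reduced word with
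\begin{equation}
\label{escape}
w_{(a_1\cdots a_{n-1})^{-1}}\in\overline W_{a_n}\qquad\text{for all }n\geq1.
\end{equation}
Assume that $w\in U\times P^\circ$ and call these points $(u_n,x_n)$. By (R2), the set of $n$ with $u_n\in\overline V_{a_n}$ is an initial segment, and by (R3) it is finite. So $x_n\in\overline D_{a_n}$ for all large $n$, contradicting Lemma \ref{schottky}. Hence $U\times P^\circ\subset\Omega$. In each chart, its complement is cut out by a proper analytic subset of the irreducible set $\mathrm{Gr}(F_a)$.
\end{proof}

\begin{proposition}
\label{compactification}
There is a compact connected complex manifold $\Y$ with a holomorphic action of $G$ which contains
\[
\Y^\circ=(U\times P^\circ)/\Gamma\quad\subset\quad\Y^\flat=(\Omega\cap(U\times P))/\Gamma
\]
as $G$-invariant Zariski open sets.
\end{proposition}

\begin{proof}
The compact complex space $\Omega/\Gamma$ contains both sets in its smooth locus. Let $\Y$ be its canonical desingularization \cite{BiM,Wl}. This is an isomorphism over the smooth locus, and every automorphism lifts to it. The resulting homomorphism $G\to\Aut(\Y)$ has closed graph, since an automorphism is determined by its restriction to $\Y^\circ$. So it is a morphism of Lie groups, and it is holomorphic because the action on $\Y^\circ$ is.
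\end{proof}

In case (A), $\Y^\circ$ is the suspension of $f$. The fixed point $p$ and the assumption $q^n\notin\Lambda_1$ have not been used so far. Let $U^+=\bigcup_nf^{-n}(V_f\cap\C^k)$ be the basin of attraction of $I(f^{-1})$.

\begin{lemma}
\label{sigma}
In case {\rm(A)}, $\Omega\cap(U\times\{\infty\})=U^+\times\{\infty\}$. Hence $\Y^\flat$ contains a hypersurface $\Sigma\simeq U^+/\langle f\rangle$ which is fixed pointwise by $T$.
\end{lemma}

\begin{proof}
Let $u\in V_f\cap\C^k$. If $(u,\infty)\notin\Omega$, the word in \eqref{escape} starts with $f$, so it is $fff\cdots$. Since $\infty\notin\overline D_f$, this contradicts (R3). Conversely, if $u\notin U^+$, the orbit of $u$ avoids $\overline{V'_f}$. Then the whole orbit of $(u,\infty)$ lies in $W_{f^{-1}}$ and no edge is central.
\end{proof}

\section{The manifolds $\X_u$.}

We first locate the curves along which the surgery takes place.

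\begin{lemma}
\label{curves}
There are disjoint $G$-invariant smooth elliptic curves $E_1,\dots,E_r$ in $\Y^\circ$, of the form $E_i=C_i/\langle g_i\rangle$ with $C_i\subset U\times P^\circ$. Near $C_i$ there are coordinates $(z,t)$ in which $C_i=\{0\}\times\C^*$ and
\begin{equation}
\label{local}
g_i(z,t)=(f_i(z),q_it),\qquad f_i(0)=0,\quad0<|q_i|<1.
\end{equation}
\end{lemma}

\begin{proof}
In case (A), take $C_1=\{p\}\times\C^*$. In case (B), write $x_j=v_j^+e_{g_i}+v_j^-e_{g_i^{-1}}$ with column vectors $v_j^\pm$. Use the affine chart in which $v_2^+=(1,y)$ and $v_2^-=(y',t)$. Put $z=(u,v_1^+,v_1^-,y,y')$, where $u$ is a chart centred at $p_i$. Then $g_i$ multiplies $v_1^+,v_1^-,y,y',t$ respectively by
\begin{equation}
\label{multipliers}
\alpha_{i1}/\alpha_{i2},\quad\beta_{i1}/\alpha_{i2},\quad1,\quad q_i,\quad q_i,\qquad\text{where }q_i=\beta_{i2}/\alpha_{i2}.
\end{equation}
The curve $C_i=\{z=0,\ t\neq0\}$ lies in $U\times P^\circ$ and is fixed pointwise by $G$. If $\gamma C_i$ meets $C_j$, then $\rho_2(\gamma g_i\gamma^{-1})$ and $\rho_2(g_j)$ have the same eigenlines, so they commute. Since $\rho_2$ is faithful and $\Gamma$ is free, $i=j$ and $\gamma\in\langle g_i\rangle$. So the curves $E_i$ are embedded and disjoint.
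\end{proof}

The next proposition is the Hopf transformation of \cite{Ts,Via}. As in \cite{Via}, no linearization of a neighbourhood of the curve is required.

\begin{proposition}
\label{hopf}
Let a connected complex Lie group $G$ act holomorphically on a compact complex manifold $Y$ of dimension $n+1\geq3$. Let $E\subset Y$ be an invariant smooth elliptic curve with normal bundle
\[
N=(\C^n\times\C^*)\,/\,(z,t)\sim(A_0z,qt),\qquad A_0\in\GL_n(\C),\quad 0<|q|<1.
\]
Write $q=e^{2i\pi\tau}$ and let $\ell$ be the loop $t=e^{2i\pi\tau\theta}$, $0\leq\theta\leq1$, in $E$. Then there is a compact complex $G$-manifold $Y'$ with a smooth hypersurface $H$ such that $Y'\setminus H=Y\setminus E$ equivariantly, and a meridian of $H$ is freely homotopic to $\ell$ in $Y$.
\end{proposition}

\begin{proof}
Write $t=e^{2i\pi y}$ and $A_0=e^B$. In the coordinates $s=e^{2i\pi y/\tau}$ and $\zeta=e^{-yB/\tau}z$, the bundle $N$ is the quotient of $\C^n\times\C^*$ by $(\zeta,s)\mapsto(A\zeta,\mu s)$. Here $A=e^{-B/\tau}$ and $\mu=e^{2i\pi/\tau}$, so $|\mu|>1$, and $\ell$ is the circle $|s|=1$. Multiplying $\zeta$ by a suitable power of $s$ on each generalized eigenspace of $A$, we may assume that the eigenvalues of $A$ have modulus in $[1,|\mu|)$. Put
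\[
\kappa=\max(|\mu|,\|A\|\,\|A^{-1}\|),\qquad l=2n+4,
\]
and choose an integer $m$ so large that $C=\mu^{-m}A$ and $\varepsilon=\|C\|$ satisfy
\begin{equation}
\label{choice}
\varepsilon\,\kappa^{l+2}\leq|\mu|^{-2}.
\end{equation}
Setting $\zeta=s^mv$, the identification becomes $\varphi(v,s)=(Cv,\mu s)$. Since $C$ is a contraction,
\[
N'=((\C^n\setminus\{0\})\times\C)/\langle\varphi\rangle
\]
is a complex manifold. It is the union of $N\setminus E$ and the Hopf manifold $H=\{s=0\}$, whose meridian projects onto $\ell$.

Every point of $N\setminus E$ has a representative with $1\leq\|v\|\leq\|C^{-1}\|$. Let $j$ be the integer with $1\leq|\mu^js|<|\mu|$. The point tends to $H$ in $N'$ if and only if $j\to+\infty$, and this holds if and only if it tends to $E$ in $N$. Choose a smooth tubular neighbourhood map $\Theta$ from a neighbourhood of $E$ in $N$ to $Y$, inducing the identity on $E$ and on its normal bundle. Gluing a neighbourhood of $H$ to $Y\setminus E$ by $\Theta$ then gives a compact smooth manifold $Y'$.

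Let $J$ be the pull-back by $\Theta$ of the complex structure of $Y$, and $J_0$ that of $N$. Let $d_\eta$ be the dilation by $\eta>0$ in the fibres of $N$. In local holomorphic coordinates adapted to $E$ we have $\Theta(z,t)=(z+O(|z|^2),t+O(|z|))$, so $d_\eta^{-1}\Theta d_\eta$ extends smoothly to $\eta=0$ by the identity. Therefore $d_\eta^*J-J_0=O(\eta)$ in $C^l$ norm on compact subsets of $N$.

For $(v,s)$ and $j$ as above, with $j$ large, write $\varphi^j=d_{\varepsilon^j}\circ\psi_j$, where
\[
\psi_j(v,s)=(\varepsilon^{-j}C^jv,\ \mu^js).
\]
The point $\psi_j(v,s)$ stays in a fixed compact subset of $\C^n\times\C^*$, and the linear maps $\psi_j^{\pm1}$ have norm at most $\kappa^j$. As $J$ is invariant under $\varphi$,
\[
J-J_0=\psi_j^*(d_{\varepsilon^j}^*J-J_0)
\]
near $(v,s)$. By \eqref{choice}, its derivatives of order at most $l$ at $(v,s)$ are $O(|\mu|^{-2j})$, hence $O(|s|^2)$. So $J$ extends, by $J_0$ along $H$, to an almost complex structure of class $C^l$ on $Y'$. Its Nijenhuis tensor vanishes by continuity. The Newlander--Nirenberg theorem holds in this regularity \cite{NW}, so $Y'$ is a complex manifold, and $H$ is a complex hypersurface.

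Let $\xi$ be a holomorphic vector field on $Y$ tangent to $E$. In the same way $d_\eta^*\Theta^*\xi=\xi_0+O(\eta)$, with $\xi_0$ holomorphic on $N$ and invariant under dilations. So $\Theta^*\xi-\xi_0=O((\varepsilon\kappa)^j)$ tends to $0$ along $H$. We have
\[
\xi_0=c\,s\,\partial_s+(Q(s)v)\cdot\partial_v,\qquad c\in\C,\quad Q(\mu s)=AQ(s)A^{-1}.
\]
By the normalization of $A$, no $\mu^i$ with $i\neq0$ is an eigenvalue of conjugation by $A$, so $Q$ is constant. Thus $\xi$ extends continuously, hence holomorphically, to $Y'$. The universal cover of $G$ therefore acts on $Y'$. This action factors through $G$ because it does so on $Y\setminus E$.
\end{proof}

By \eqref{local}, the proposition applies to each $E_i$, with some loop $\ell_i$. Let $\Y'$ be the $G$-manifold obtained from $\Y$ by these $r$ transformations.

\begin{lemma}
\label{sc}
The manifold $\Y'$ is simply connected.
\end{lemma}

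\begin{proof}
The group $\pi_1(\Y)$ is a quotient of $\pi_1(\Y^\circ)$. In case (B), the complement of $P^\circ$ has codimension two, so $\pi_1(\Y^\circ)=\Gamma$, and $\ell_i$ represents $g_i$. In case (A), $\pi_1(\Y^\circ)$ is generated by $\ell_1$ and an orbit of the unit circle of $T$. That orbit is null-homotopic in $\Y$, because $T$ has fixed points by Lemma \ref{sigma}. In both cases the $\ell_i$ normally generate $\pi_1(\Y)=\pi_1(\Y\setminus\bigcup E_i)$. This group surjects onto $\pi_1(\Y')$, where the $\ell_i$ become trivial.
\end{proof}

In case (A), let $\Phi\subset\Y'$ be a small ball in $\Sigma$. In case (B), put
\[
\widetilde\Phi=U\times\{[0:x_2]\mid\det x_2\neq0\},\qquad\Phi=(\widetilde\Phi/\Gamma)\setminus\textstyle\bigcup E_i\ \subset\Y'.
\]
In both cases $\Phi$ is a connected locally closed submanifold, fixed pointwise by $G$. It is open in the fixed set of $T$. The group $T$ acts on its normal spaces by scalars, and $G$ acts on them faithfully.

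\begin{lemma}
\label{markers}
There are distinct points $y_1,\dots,y_m\in\Phi$ such that every automorphism of $\Y'$ fixing them fixes $\Phi$ pointwise.
\end{lemma}

\begin{proof}
Recall that $\Aut(\Y')$ is a Lie group with countably many components \cite{BM}. Choose a finite subset of $\Phi$ whose pointwise stabilizer $L$ has minimal dimension. Then $L^0$ fixes every point of $\Phi$. So the elements of $L$ have only countably many restrictions to $\Phi$. Each restriction other than the identity fixes a proper analytic subset of $\Phi$. Add a point outside all these subsets.
\end{proof}

Let $\Y^*=\Y'\setminus\{y_1,\dots,y_m\}$. For $y\in\Y^*$, let $X(y)$ be the blow-up of $\Y'$ at $y_1,\dots,y_m,y$. These simply connected manifolds form a $G$-equivariant holomorphic family over $\Y^*$. Let $M$ be the smooth manifold underlying one fibre. Since $\Y^*$ is simply connected, parallel transport gives each fibre a diffeomorphism with $M$, well defined up to isotopy. We use these markings to regard the fibres as complex structures on $M$.

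\begin{definition}
Put $U^*=U\setminus\{p\}$ in case (A) and $U^*=U$ in case (B). For $u\in U^*$, the class $\sigma(u)$ of $(u,o)$ in $\Y^\circ$ lies neither on a curve $E_i$ nor in $\Phi$, so it is a point of $\Y^*$. We set $\X_u=X(\sigma(u))$.
\end{definition}

\section{Computation of the automorphism groups.}
\label{auto}

Let $Z$ be the trivial group in case (A), and $Z=\C^*$ in case (B). We let $Z$ act trivially on $U^*$.

\begin{theorem}
\label{main}
In cases {\rm(A)} and {\rm(B)}, the $\X_u$, $u\in U^*$, form a holomorphic family of complex structures on a closed simply connected manifold $M$. Their complex dimension is $\dim U+1$ in case {\rm(A)} and $\dim U+7$ in case {\rm(B)}. Moreover:
\begin{enumerate}[\rm(i)]
\item The action of $Z\times\Gamma$ on $U^*$ lifts holomorphically to the total space of the family, and induces bijections
\begin{equation}
\label{mainformula}
Z\times\{\gamma\in\Gamma\mid\gamma u=v\}\ \simeq\ \Isom^1(\X_u,\X_v)\qquad(u,v\in U^*).
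\end{equation}
\item The Kodaira--Spencer map of the family is injective at every point.
\end{enumerate}
\end{theorem}

In other words, $U^*$ embeds locally in the Kuranishi spaces of the $\X_u$, and the holonomy of $\mathcal T(M)$ along it is exactly the action of $\Gamma$. We record two corollaries.

\begin{corollary}
\label{cor1}
One has $\Aut^0(\X_u)=Z$, and $\Aut^1(\X_u)/\Aut^0(\X_u)$ is isomorphic to the stabilizer of $u$ in $\Gamma$. If $f$ is a H\'enon map and $u\neq p$ is periodic, then $\X_u$ is a simply connected threefold without holomorphic vector fields, and $\Aut^1(\X_u)$ is infinite cyclic, generated by an automorphism of positive entropy.
\end{corollary}

\begin{corollary}
\label{cor2}
Theorem \ref{main} applies to
\begin{enumerate}[\rm(a)]
\item every H\'enon map;
\item every finitely generated group of automorphisms of a rationally connected projective manifold, written as a quotient of a free group of rank at least two;
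\item for each $r\geq 1$, a set of $r$-tuples of polynomial automorphisms of $\C^2$ which is dense for the compact-open topology.
\end{enumerate}
\end{corollary}

The proof of the theorem occupies the next five lemmas. The first three determine the group
\[
G'=\{h\in\Aut(\Y')\mid h\text{ fixes }\Phi\text{ pointwise}\}\supset G.
\]

\begin{lemma}
\label{1}
The group $T$ is central in $\Aut^0(\Y')$.
\end{lemma}

\begin{proof}
The space of holomorphic vector fields on $\Y'$ is a sum of weight spaces for $T$. Let $\xi\neq0$ have weight $n$; we must show that $n=0$. Restrict $\xi$ to $\Y\setminus\bigcup E_i$, extend it across $E_1$ by Hartogs' theorem, and lift it to a neighbourhood of $C_1$. Expand its coefficients in the frame $(\partial_z,t\partial_t)$ as power series in $z$ and Laurent series in $t$. Keep the terms of lowest degree in $z$, and among them those with one given power $t^j$ that occurs. Since \eqref{local} is a product map and $T$ acts linearly, we get a non-zero field of weight $n$ which is invariant under $(z,t)\mapsto(df_1(0)z,q_1t)$. So $1$ is an eigenvalue of this linear map on such fields.

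In case (A), the eigenvalues are of the form $\lambda q^{\pm n}$ with $\lambda\in\Lambda_1$. In case (B), by \eqref{multipliers}, they are of the form
\[
\lambda\,q_1^{j'}\,(\alpha_{11}/\alpha_{12})^{n_1}(\beta_{11}/\alpha_{12})^{n_2},\qquad\lambda\in\Lambda_1,\quad n_1+n_2=\pm n.
\]
The choice of $q$ in the first case, and \eqref{generic} in the second, force $n=0$.
\end{proof}

\begin{lemma}
\label{2}
An element of $G'$ which acts trivially on the normal bundle of $\Phi$ is the identity.
\end{lemma}

\begin{proof}
Let $h$ be such an element. By Lemma \ref{1}, $T$ commutes with $hTh^{-1}$. So $c\mapsto c^{-1}hch^{-1}$, for $|c|=1$, is an action of the circle. It fixes $\Phi$ and is trivial on its normal bundle, so its differential at a point of $\Phi$ is unipotent. A circle action is linearizable at a fixed point, so this action is trivial, and $h$ commutes with the circle.

Take local coordinates $(\phi,\nu)$ with $\Phi=\{\nu=0\}$ in which the circle acts by rotating $\nu$. Then $\phi\circ h$ does not depend on $\nu$, and $\nu\circ h$ is linear in $\nu$. The hypothesis gives $h=\mathrm{Id}$.
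\end{proof}

\begin{lemma}
\label{3}
One has $G'=G$.
\end{lemma}

\begin{proof}
Let $h\in G'$. By Lemma \ref{2}, it is enough to show that $h$ acts on the normal bundle of $\Phi$ like an element of $G$. Let $\overline\Phi$ be the component of the fixed set of $T$ in $\Y'$ which contains $\Phi$. It is a compact connected submanifold in which $\Phi$ is open, so $G'$ fixes it pointwise. In case (A) it is a hypersurface. Then $h$ acts on its normal bundle by a holomorphic function, which is constant, and we are done.

In case (B), the normal space to $\widetilde\Phi$ at $(u,[0:x_2])$ is $\mathrm{Hom}(\C x_2,\Mat)$. By Hartogs' theorem, the action of $h$ gives a holomorphic map $A:\widetilde\Phi\to\End(\Mat)$ satisfying
\[
A(\gamma\phi)=R_\gamma A(\phi)R_\gamma^{-1},
\]
where $R_\gamma$ is right multiplication by $\rho_1(\gamma)^{-1}$. Let $\psi$ be an entry of an off-diagonal block of $A$ for the splitting $\Mat=\Mat_{g_i}\oplus\Mat_{g_i^{-1}}$. Then
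\[
\psi\circ g_i=(\alpha_{i1}/\beta_{i1})^{\pm1}\psi.
\]
Suppose $\psi\neq0$ and expand it along $C_i$ as in Lemma \ref{1}. The coordinates on $\widetilde\Phi$ are $u,y,y',t$, so we find that $\alpha_{i1}/\beta_{i1}\in\Lambda_i\,q_i^{\Z}$. This contradicts \eqref{generic}.

Thus $A(\phi)$ preserves $\Mat_a=\C^2\otimes e_a$ for every $a\in\A$. Since $r\geq2$, there are at least three distinct lines $\C e_a$, and this forces $A(\phi)$ to be left multiplication by a matrix $B(\phi)$. For $g\in G$, the trace of $gh$ on the normal bundle of $\overline\Phi$ is holomorphic, hence constant. On $\Phi$ it equals $2\,\mathrm{tr}(gB(\phi))$. As $g$ is arbitrary, $B$ is constant.
\end{proof}

\begin{lemma}
\label{4}
For $y,y'\in\Y^*$, the elements of $\Isom^1(X(y),X(y'))$ are exactly the maps induced by the $g\in G$ with $gy=y'$.
\end{lemma}

\begin{proof}
Join $g$ to the identity by a path $g_t$ in $G$. The induced biholomorphisms $X(y)\to X(g_ty)$ vary continuously, so they respect the markings.

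Conversely, let $h\in\Isom^1(X(y),X(y'))$. Let $D$ be one of the $m+1$ exceptional divisors of $X(y)$ and $D'$ the corresponding divisor of $X(y')$. Parallel transport takes the class of $D$ to that of $D'$, hence so does $h$. For every line $\Delta\subset D$ we get $h(\Delta)\cdot D'=-1$, so $h(\Delta)\subset D'$. Therefore $h(D)=D'$. So $h$ descends to an automorphism of $\Y'$ which fixes each $y_j$ and sends $y$ to $y'$. By Lemmas \ref{markers} and \ref{3} it lies in $G$.
\end{proof}

\begin{lemma}
\label{5}
The kernel of the Kodaira--Spencer map $T_y\Y^*\to H^1(X(y),TX(y))$ is the tangent space to the $G$-orbit of $y$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal of $\{y_1,\dots,y_m,y\}$. The direct image of $TX(y)$ on $\Y'$ is $\mathcal I\cdot T\Y'$, so $H^1(\Y',\mathcal I\cdot T\Y')$ injects into $H^1(X(y),TX(y))$. Up to sign, the Kodaira--Spencer map is this injection composed with the connecting map of
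\[
0\to\mathcal I\cdot T\Y'\to T\Y'\to T_y\Y'\oplus\textstyle\bigoplus_jT_{y_j}\Y'\to0.
\]
Its kernel thus consists of the values at $y$ of the global vector fields vanishing at all the $y_j$. By Lemmas \ref{markers} and \ref{3}, these fields form the Lie algebra of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\theta:Z\times\Gamma\to G$ by $\theta(f^n)=q^{-n}$ in case (A), and by $\theta(c,\gamma)=c\,\rho_1(\gamma)$ in case (B). This homomorphism is injective; in case (B), this is because $\rho_1$ is faithful and $\Gamma$ has trivial centre.

By definition of $\Y^\circ$, we have $g\sigma(u)=\sigma(v)$ if and only if there is $\gamma\in\Gamma$ with $\gamma u=v$ and $\rho(\gamma)go=o$. The last equation means that $g\in\theta(Z\times\{\gamma\})$. Hence $\sigma$ is equivariant with respect to $\theta$, the action lifts to the family, and \eqref{mainformula} follows from Lemma \ref{4}. Finally, $G$ moves only the coordinate in $P$, so no non-zero vector of $T_uU$ is sent by $d\sigma$ to a vector tangent to a $G$-orbit. Lemma \ref{5} gives (ii).
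\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By \eqref{mainformula}, the connected group $Z$ has countable index in $\Aut^1(\X_u)$, which gives the first sentence. If $u$ has period $n$, the generator $q^{-n}$ acts on $\sigma(\C^2\setminus\{p,u\})\subset\X_u$ as $f^n$. The equilibrium measure of $f$ has no atoms and has positive entropy \cite{BS}. Its image is an invariant probability measure of positive entropy on $\X_u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Regular automorphisms of $\C^2$ are conjugate to H\'enon maps, and these have fixed points \cite{FM}. This gives (a). Rationally connected manifolds are simply connected, and each of their automorphisms has a fixed point by the holomorphic Lefschetz formula. This gives (b).

For (c), let $\omega$ be a point at infinity, represented by a vector $v$, and let $\lambda\neq0$ be a linear form with $\lambda(v)=0$. The shear $h_\omega(z)=z+\varepsilon\lambda(z)^2v$ and its inverse have $\omega$ as their only indeterminacy point, and contract the rest of the line at infinity to $\omega$. So for any polynomial automorphism $g$ and general $\omega,\omega'$, the map $\tilde g=h_{\omega'}\,g\,h_\omega$ is non-affine, with $I(\tilde g)=\{\omega\}$ and $I(\tilde g^{-1})=\{\omega'\}$. It tends to $g$ as $\varepsilon\to0$. Do this for each member of the tuple, with $2r$ distinct points at infinity, and apply Lemma \ref{poly}.
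\end{proof}

\section{Final Comments.}

Section \ref{compact} has a by-product in complex dynamics. In case (A), the hypersurface $\Sigma$ of Lemma \ref{sigma} is open and closed in the fixed set of $T$ in $\Y^\flat$. So it is Zariski open in a union of components of the fixed set of $T$ in $\Y$, which is a compact manifold. After blowing up in the complement, we see that for every regular polynomial automorphism $f$ of $\C^k$, the quotient $U^+/\langle f\rangle$ is the complement of a divisor in a compact complex manifold. Such a compactification is asked for in \cite[Problem 9]{List}; for $k=2$ it is due to \cite{DO}.

Proposition \ref{compactification} fails for general polynomial automorphisms. The map $(x,y,z)\mapsto(x,xy+z,y)$ fixes every point $(x,0,0)$, with unbounded eigenvalues. If its suspension were an invariant open subset of a compact $\C^*$-manifold, the element $q^{-1}$ would be a diffeomorphism of a compact manifold with unbounded eigenvalues at its fixed points, which is impossible. We do not know whether this map can be realized as holonomy by another method.

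Several questions remain. We do not claim that the family $(\X_u)$ is complete, and it would be interesting to compute the full Kuranishi space in the H\'enon case. The manifold $M$ depends on $f$, and one may ask whether a single $M$ can serve for H\'enon maps of all degrees. Finally, all our examples contain Hopf manifolds, so they say nothing about the question of \cite{MeNote} concerning surfaces of general type.

\end{document}
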